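\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}

\title{Stability of the Brownian map under perturbations of the distances at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give each edge of a large uniform quadrangulation a length which is a product of one factor per dyadic scale. The factor at scale $r$ is an arbitrary function of the ball of radius $r$ around the edge and of i.i.d.\ marks in this ball. We prove that the resulting metric space, suitably normalised, converges to the Brownian map as soon as the logarithms of the factors are small and decay like a fixed power of $1/\log\log r$. Some decay is necessary. The lengths need not be tight, their correlations may extend to the whole map, and they may depend on its geometry. The proof is a renormalisation argument which shows that the graph distance is an attractive fixed point. It rests on a stability estimate for geodesics: every path whose length exceeds the distance between its endpoints by a proportion $\eta$ follows long geodesics closely, except on a proportion of about $\sqrt\eta$ of its length.
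\end{abstract}

\section{Introduction}

\subsection{Random planar maps and their distances}

Let $Q_n$ be a uniform random rooted planar quadrangulation with $n$ faces and let $d$ be its graph distance. Le Gall \cite{LG13} and Miermont \cite{Mi13} proved that
\begin{equation}\label{eq:BM}
\Big(Q_n,\big(\tfrac{9}{8n}\big)^{1/4}d\Big)\ \xrightarrow[n\to\infty]{(d)}\ (\mathscr M,\mathscr D)
\end{equation}
for the Gromov--Hausdorff topology, where $(\mathscr M,\mathscr D)$ is the Brownian map. Much of the later work asks how far one can move away from this model without changing the limit.

One may change the law of the map. Marzouk \cite{Ma18} obtained the Brownian map for bipartite maps with prescribed face degrees under a second moment condition, and then \cite{Ma22} whenever no face is macroscopic. Addario-Berry \& Albenque \cite{ABA} treated odd degrees and Stufler \cite{St} non-separable maps. When large faces are present at all scales the limit is different, see Curien, Miermont \& Riera \cite{CMR}.

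One may instead change the distance. Curien \& Le Gall \cite{CLG} showed that i.i.d.\ edge lengths on triangulations, as well as the dual distance, only multiply large distances by a constant. Lehéricy \cite{Le} and Carrance \cite{Ca} proved results of the same kind for other maps. These are the works closest to ours. In all of them the modification is microscopic, and the proof uses subadditivity.

We consider modifications which act on every scale at once. In statistical physics, the stability of a critical point under disorder is governed by the decay of the correlations of the disorder \cite{Ha,WH}. We show that for the Brownian map an extremely slow decay is enough.

\subsection{Main result and notation}

The vertices of our maps carry i.i.d.\ uniform marks in $[0,1]$. A \emph{local function of range $r$} assigns to an edge $e$ a real number which depends measurably on the marked subgraph induced by the vertices within distance $r$ of $e$, pointed at $e$ and considered up to isomorphism. We are given a sequence $(F_k;k\ge0)$ such that
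\begin{equation}\label{eq:H}\tag{\textbf{H}}
F_k\text{ is a local function of range }2^k\qquad\text{and}\qquad |F_k|\le\frac{\delta}{(\log(k+3))^{p}}.
\end{equation}
For $r\ge1$, give the edge $e$ the length
\[\omega_r(e)=\exp\Big(\sum_{k:\,2^k\le r}F_k(e)\Big),\]
and let $d_r$ be the associated first-passage percolation distance. We take $r=n^{1/4}$, which is the order of the diameter of $Q_n$.

\begin{thm}\label{thm:main}
There exist universal constants $p,\delta>0$ such that, under \eqref{eq:H}, there are deterministic numbers $A_n=n^{o(1)}$ for which
\[n^{-1/4}\max_{u,v\in Q_n}\Big|\frac{d_{n^{1/4}}(u,v)}{A_n}-d(u,v)\Big|\ \xrightarrow[n\to\infty]{\P}\ 0.\]
Consequently $(Q_n,(\frac9{8n})^{1/4}A_n^{-1}d_{n^{1/4}})$ converges in distribution to $(\mathscr M,\mathscr D)$, jointly with \eqref{eq:BM} and with the same limit. The functions $F_k$ are allowed to depend on $n$.
\end{thm}

No centring, regularity or independence is assumed. For instance, $F_k(e)$ may be a function of the volume of the ball of radius $2^k$ around $e$.

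For a random example, extract from the marks independent uniform variables $U_k(v)$ and signs $\xi_k(v)$. Set $F_k(e)=\sigma_k\xi_k(v)$, where $v$ minimises $U_k$ in the ball of radius $2^k$ around $e$. If $\sigma_k$ is the bound in \eqref{eq:H}, then the logarithm of the length of an edge has variance $(\log n)^{1-o(1)}$, so the lengths are very far from being comparable to one another. One may also take $\sigma_k=\sigma(n)$ constant in $k$. This gives a logarithmically correlated field, and the theorem applies when $\sigma(n)\le\delta(\log\log n)^{-p}$.

\begin{rem}
The theorem fails in this example if $(\sigma_k)$ is fixed and does not tend to $0$. Take $n=16^k$. The diameter of $Q_n$ is at most $2^k$ with probability bounded away from zero. On this event $F_k$ is a single random sign times $\sigma_k$, independent of the other functions, so no deterministic normalisation can work.
\end{rem}

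\subsection{Almost geodesic paths}

The geometric input of Theorem \ref{thm:main} is the following estimate. Consider a path from $y$ to $x$ and let $v_t$ be its first vertex such that $d(v_t,x)=d(y,x)-t$. Given $W\ge1$, set
\[\kappa(t)=W(\lfloor t/W\rfloor-8).\]

\begin{thm}\label{thm:stab}
For every $A\ge1$ there is $C>0$ such that the following holds in $Q_n$ with probability tending to $1$. Let $x,y$ be any vertices with $\ell=d(x,y)\ge n^{1/10}$, let $w\le W$ be any powers of two in $[\ell(\log\ell)^{-A},\ell]$, and let $\eta\in(0,1]$. Then for every path from $y$ to $x$ of length at most $(1+\eta)\ell$, the vertex $v_t$ lies within distance $18w$ of a geodesic from $v_{\kappa(t)}$ to $x$ for all the multiples $t$ of $w$ in $[8W,\ell)$, with at most
\[\Big(\sqrt\eta\,(\log\log\ell)^C+\frac W\ell(\log\ell)^7\Big)\frac\ell w\]
exceptions.
\end{thm}

Note that $w$ may be much smaller than $\eta W$. Nothing similar holds in the Euclidean plane, where an excess $\eta$ allows a path to stay at distance $\sqrt\eta\,W$ from its chords of length $W$ most of the time. For exact geodesics in the Brownian map, confluence properties are due to Le Gall \cite{LG10} and to Miller \& Qian \cite{MQ}. The geometry of random maps across many scales has also been studied through their embeddings in Hilbert space by Miller, Ransford \& Yip \cite{MRY}.

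\subsection{Approach and organisation of the paper}

Suppose that the weighted distance is a multiple of $d$ up to a relative error $\eta$ at some scale. Its geodesics are then almost geodesics for $d$, so they follow true geodesics except on a proportion of about $\sqrt\eta$ of their length. Along true geodesics the errors average out. The exceptional part contributes about $\eta^{3/2}$, which is much smaller than $\eta$. This leaves room for adding the next few functions $F_k$, and we iterate.

Independence comes from cutting the Cori--Vauquelin--Schaeffer tree at the first passage of its labels through successive levels. This is the discrete special Markov property. It plays the role of Krikun's skeleton decomposition \cite{Kr} in \cite{CLG}. We also use the three-point function of Bouttier \& Guitter \cite{BG} and Miermont's bijection with two sources \cite{Mi09}. The induction, which tolerates a few bad regions at each step, has the classical form of multi-scale analysis \cite{FS}.

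Our results fall short of a full description of the universality class in three ways. First, we only treat quadrangulations, because we use their explicit three-point function; we expect the same statements for the maps of \cite{Ma18}. Second, we need small amplitudes, so Theorem \ref{thm:main} does not contain the results of \cite{CLG,Le}, and we do not know whether the decay in \eqref{eq:H} can be replaced by mere convergence to zero. Third, we perturb the distance and not the law of the map. In particular, we say nothing on maps whose vertex and face degrees are both prescribed.

Section \ref{sec:trees} describes the coding by trees. Section \ref{sec:leaks} states two estimates on a single tree, which are proved in Appendices \ref{app:leak} and \ref{app:ball}. We prove Theorem \ref{thm:stab} in Section \ref{sec:stab}, carry out the renormalisation in Section \ref{sec:RG}, and deduce Theorem \ref{thm:main} in Section \ref{sec:end}. The letters $c,C$ denote positive constants which may change from line to line, and $B(v,r)$ is the closed ball for $d$.

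\section{Maps and trees}\label{sec:trees}

\subsection{The Cori--Vauquelin--Schaeffer bijection}

Let $T$ be a Galton--Watson plane tree with offspring distribution $(2^{-k-1};k\ge0)$. Each vertex has a \emph{level} $\lambda(v)$. The root $y$ has level $0$, and the increments along the edges are i.i.d.\ uniform in $\{-1,0,1\}$. Thus levels are the opposites of the usual labels. A given tree with $|T|$ edges has probability $\frac12 12^{-|T|}$. Its \emph{depth} is $D=\max\lambda$. We have \cite{BDG,CS}
\begin{equation}\label{eq:q}
q(k):=\P(D\ge k)=\frac2{(k+1)(k+2)},\qquad \P(|T|=n)\sim cn^{-3/2}.
\end{equation}

Add a vertex $x$ of level $D+1$. Link every corner of $T$ to its \emph{successor}: this is the next corner, in the cyclic contour order, whose level is larger by one, or $x$ if there is none. These new edges form a map $Q(T)$. This construction is a bijection between trees with $n\ge1$ edges and quadrangulations with $n$ faces, a distinguished vertex $x$ and a distinguished edge, whose endpoint farther from $x$ is $y$. Moreover $d(v,x)=D+1-\lambda(v)$; see \cite{CS}.

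A step of a path in $Q(T)$ is \emph{backward} if it decreases the level. A path from level $k$ to level $k'$ with $U$ backward steps has length $k'-k+2U$.

Let $\mathcal A$ be an event for the marked tree. A marked quadrangulation \emph{contains} $\mathcal A$ if some choice of a vertex and an edge gives a tree in $\mathcal A$. Any two distinct vertices are the pair $(y,x)$ of at least one such choice. By invariance under re-rooting and \eqref{eq:q}, for all $n,N\ge1$,
\begin{equation}\label{eq:reroot}
\P(Q_n\text{ contains }\mathcal A)\le Cn^{7/2}\P(\mathcal A),\qquad
\P(Q(T)\text{ contains }\mathcal A)\le CN^{-1/2}+CN^2\P(\mathcal A).
\end{equation}

\subsection{Levels and leftmost geodesics}

For $k\ge0$, let $E_k$ be the set of vertices of level $k$ whose strict ancestors all have level less than $k$. Let $T^k$ be the tree obtained by removing the strict descendants of $E_k$. Let $\F_k$ be the $\sigma$-field generated by $T^k$ and the marks of $T^k\setminus E_k$. Given $\F_k$, the subtrees $T_u$ rooted at the vertices $u\in E_k$, with levels shifted by $-k$, are i.i.d.\ copies of $T$. We call them the \emph{trees of level $k$} and order them cyclically along the contour.

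A tree is \emph{$h$-deep} if its depth is at least $h$. An $h$-deep tree is $(\Lambda+1)$-deep with probability $q(\Lambda+1)/q(h)$. Hence, for $0\le h\le\Lambda$,
\begin{equation}\label{eq:few}
\P(D\le\Lambda\text{ and more than $m$ trees of level $k$ are $h$-deep})\le\exp\big(-cm(h+1)^2/\Lambda^2\big).
\end{equation}

For $u\in E_j$ and $j\le k\le D$, let $\phi_k(u)$ be the first element of $E_k$ met by the cyclic contour from the first corner of $u$. Then $k\mapsto\phi_k(u)$ is the chain of successors of this corner. It is a geodesic towards $x$, called the \emph{leftmost geodesic} from $u$. We have $\phi_l\circ\phi_k=\phi_l$ for $l\ge k$.

For a non-empty set $\Sigma\subset E_k$, the first corners of its elements cut the cyclic contour into \emph{arcs}. We let $\Sigma^\uparrow$ be the set of strict ancestors of the elements of $\Sigma$.

\begin{lem}\label{lem:geo}
Let $1\le k\le D$.
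\begin{enumerate}
\item[(i)] The neighbours in $Q(T)$ of a vertex of $T^k$ of level less than $k$ belong to $T^k$, and the edges at this vertex are determined by $T^k$. In particular, a path from $y$ stays in $T^k$ until its first vertex $v_k$ of level $k$, and $v_k\in E_k$.
\item[(ii)] Let $\Sigma\subset E_k$ be non-empty and consider a path in $T^k\setminus E_k$ which avoids $\Sigma^\uparrow$. All the corners of its vertices lie in the same arc, and every edge at these vertices joins two corners of this arc.
\item[(iii)] Let $u\in E_k$. Suppose that a path from $u$, or from a vertex outside $T_u$, to a vertex $z\in T_u$ has at most $X$ backward steps and levels at most $k+m$, where $m\ge0$. Then there is a path in $Q(T_u)$ from $u$ to $z$ with at most $X$ backward steps and shifted levels at most $m$.
\end{enumerate}
\end{lem}

\begin{proof}
The level changes by at most one at each step of the contour, and the contour enters and leaves $T_u$ through $u$. So a corner of level less than $k$ has its successor in $T^k$ if it lies in $T^k$, and in $T_u$ if it lies in $T_u$. This gives (i).

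For (ii), the corners of a vertex are separated only by its descendants. Also, no corner of level $k$ lies strictly between a corner of level less than $k$ and its successor.

For (iii), map $Q(T)$ to $Q(T_u)$ as follows. Fix the vertices of $T_u$. Send any other vertex $v$ to the point of shifted level $\max(0,\lambda(v)-k)$ on the leftmost geodesic of $Q(T_u)$ from $u$, or to the end of this geodesic if it is too short. A corner outside $T_u$ whose successor is in $T_u$ is linked to the first corner of that level in $T_u$, which is on this geodesic. A corner of $T_u$ whose successor is outside $T_u$ is linked, in $Q(T_u)$, to the point of this geodesic at the next level. So each edge is either contracted or sent to an edge with the same direction. The image of the path starts on the geodesic, and we precede it by an initial part of the geodesic.
\end{proof}

\section{Leaks and barriers}\label{sec:leaks}

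By Lemma \ref{lem:geo}(ii), a path can move from one leftmost geodesic to a very different one only by crossing a branch of $T$ which leads much deeper. We first bound the probability that this can be done cheaply. In this section $h\ge16$ is a power of two.

\begin{defi}
Let $1\le X\le h/4$ be an integer and $i\in\{2,6\}$. The tree $T$ is \emph{$(h,X,i)$-leaky} if $Q(T)$ contains a path from $y$, with at most $X$ backward steps and levels at most $ih$, which ends at a vertex of level at least $h/2$ having a descendant in $E_{(i+2)h}$.
\end{defi}

\begin{lem}\label{lem:leak}
We have $\P(T\text{ is $(h,X,i)$-leaky})\le CXh^{-3}$.
\end{lem}

Fix a power of two $\eps_0\le1/4$ such that this bound is at most $q(8h)/2$ when $X\le\eps_0h$. From now on we only consider $h\ge1/\eps_0$. An \emph{$h$-barrier} is an $8h$-deep tree which is not $(h,\eps_0h,6)$-leaky. A tree is an $h$-barrier with probability at least $q(8h)/2\ge q(6h)/4$.

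The second estimate says that few leftmost geodesics leave a ball. If $D\ge8h$, set
\[K(T)=\#\{\phi_{8h}(v):v\in E_{6h},\ d(y,v)\le13h/2\}.\]

\begin{lem}\label{lem:ball}
We have $\P(D\ge8h,\ K(T)\ge m)\le Ch^{-2}\e^{-cm}$ for every $m\ge1$.
\end{lem}

By Lemma \ref{lem:geo}(i), being $(h,X,i)$-leaky depends only on $T^{(i+2)h}$, and $K(T)$ depends only on $T^{8h}$.

\section{Stability of geodesics}\label{sec:stab}

In this section $A\ge1$ is fixed, $\Lambda$ is large and $b=\log\Lambda$. An event is \emph{negligible} if it has probability at most $\exp(-cb^4)$. A union of $\Lambda^{O(1)}$ such events is again negligible. We write $\Theta$ for a quantity of the form $(\log b)^C$, where $C$ depends only on $A$.

\subsection{Switches}

Let $h\in[\Lambda b^{-A},\Lambda]$ and $\eps\in[b^{-A},\eps_0]$ be powers of two, and set $X=\eps h$. A \emph{step} is a multiple $k$ of $h$ with $0\le k\le D-4h$. Given a path $\pi$ from $y$ to $x$, with first vertex $v_k$ at level $k$, set
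\[\alpha_k=\phi_{k+3h}(v_k).\]
The step $k$ is a \emph{switch} if $\phi_{k+3h}(v_{k+h})\ne\alpha_k$. It is \emph{regular} if $k\ge5h$ and $\pi$ makes at most $X$ backward steps between $v_{k-5h}$ and $v_{k+h}$.

\begin{prop}\label{prop:switch}
Outside a negligible event, if $D\le\Lambda$, then every path from $y$ to $x$ with $I$ irregular steps has at most $\Theta(I+\eps\Lambda/h)+b^5$ switches.
\end{prop}

\begin{proof}
Set $L=\Lambda/h$, $N=b^{2A+4}$ and $\theta=\lceil(\log b)^2\rceil$. By \eqref{eq:few}, we may assume that each level has at most $N$ trees which are $h$-deep.

\emph{Wild levels.} Call a multiple $j$ of $h$ \emph{wild} if it has at most $N$ trees which are $h$-deep and one of the following holds:
\begin{itemize}
\item some $8h$-deep tree of level $j$ has $K>\theta$;
\item among the $6h$-deep trees of level $j$, there are $\theta$ consecutive ones none of which is an $h$-barrier.
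\end{itemize}
This event belongs to $\F_{j+8h}$. By Section \ref{sec:leaks}, its probability given $\F_j$ is at most $CN\e^{-c\theta}\le b^{-2A}$. Consider separately the eight residue classes of $j/h$ modulo $8$. We see that outside a negligible event there are at most $8b^4$ wild levels in $[0,\Lambda]$.

Call the step $k$ \emph{free} if it is irregular or if $k-5h$ is wild. The number $J$ of free steps is at most $I+8b^4$.

\emph{A step which is not free has few outcomes.} For $k\ge5h$ and $\beta\in E_{k-h}$, let $\Gamma_k(\beta)$ be the set of paths with the following properties:
\begin{itemize}
\item they start in $E_{k-5h}$ and have at most $X$ backward steps;
\item they reach level $k-4h$, and their first vertex $v$ at this level has $\phi_{k-h}(v)=\beta$;
\item they stay at levels less than $k+h$, except possibly at their endpoint.
\end{itemize}
If the step $k$ is regular, then the part of $\pi$ between $v_{k-5h}$ and $v_{k+h}$ belongs to $\Gamma_k(\alpha_{k-4h})$. Let $R_k(\beta)$ be the set of the vertices $\phi_{k+3h}(v)$, where $v$ ranges over the endpoints of level $k+h$ of these paths. This set is determined by $\F_{k+3h}$. We claim that
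\begin{equation}\label{eq:R}
\#R_k(\beta)\le(\theta+1)^2\qquad\text{if $k-5h$ is not wild.}
\end{equation}

Let $\Sigma$ consist of the elements of $E_{k+3h}$ which lie in the $h$-barriers of level $k-5h$. After reaching level $k-4h$, a path of $\Gamma_k(\beta)$ stays at levels at least $k-4h-X$. It cannot then meet $\Sigma^\uparrow$, since by Lemma \ref{lem:geo}(iii) a barrier would be leaky. By Lemma \ref{lem:geo}(ii) it stays in a single arc. This is the arc of the first corner of $\beta$, because the contour meets no element of $\Sigma$ between $v$ and $\phi_{k-h}(v)$. This arc meets at most $\theta+1$ of the $6h$-deep trees of level $k-5h$. If $\Sigma$ is empty, there are fewer than $\theta$ such trees in total.

The endpoint of the path lies in one of these trees, say $T_u$. By Lemma \ref{lem:geo}(iii), it is within distance $6h+2X\le13h/2$ of $u$ in $Q(T_u)$. The endpoints lying in $T_u$ therefore have at most $K(T_u)+1$ images under $\phi_{k+3h}$ if $T_u$ is $8h$-deep, and only one image otherwise. This proves \eqref{eq:R}.

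\emph{A switch which is not free requires a leak.} Let $V_k(\beta)$ be the set of $4h$-deep trees of level $k-h$ which are visited by a path of $\Gamma_k(\beta)$. Extend such a path, from a corner of the tree, by a chain of successors up to level $k+h$. The resulting element of $R_k(\beta)$ lies either in this tree or in the next $4h$-deep one. So $\#V_k(\beta)\le\theta':=2(\theta+1)^2$ if $k-5h$ is not wild.

Suppose that the step $k$ is a regular switch. By Lemma \ref{lem:geo}(ii), $\pi$ meets $(E_{k+3h})^\uparrow$ between $v_k$ and $v_{k+h}$, at a level at least $k-X$. By Lemma \ref{lem:geo}(iii), some tree of $V_k(\alpha_{k-4h})$ is then $(h,X,2)$-leaky.

We discover $V_k(\beta)$ as follows. Condition on $\F_{k-h}$, on which trees of level $k-h$ are $4h$-deep, and on all the trees of this level which are not. Then reveal the $4h$-deep trees one at a time. At each stage, pick the first unrevealed tree which some path of $\Gamma_k(\beta)$ enters without having visited another unrevealed tree.

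This choice does not depend on the unrevealed trees. Indeed, each of them contains all the levels from $k-h$ to $k+3h$. So whether a corner outside these trees, of level less than $k+h$, has its successor in a given one of them does not depend on their shapes. Neither does the existence of a backward step into one of them from a given outside vertex of level at most $k+h$. The revealed trees are therefore i.i.d.\ copies of $T$ conditioned to be $4h$-deep, and the procedure reveals exactly $V_k(\beta)$.

Let $G_k(\beta)\in\F_{k+3h}$ be the event that one of the first $\theta'$ revealed trees is $(h,X,2)$-leaky. By Lemma \ref{lem:leak},
\begin{equation}\label{eq:G}
\P(G_k(\beta)\mid\F_{k-h})\le C\theta'\eps .
\end{equation}
We have shown that $G_k(\alpha_{k-4h})$ occurs for every switch $k$ which is not free.

\emph{Union bound.} We encode the sequence $(\alpha_k)$, which starts at $\alpha_0=\phi_{3h}(y)$, in the following way.
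\begin{itemize}
\item At a free step, we record which $h$-deep tree of level $k+3h$ contains $\alpha_{k+h}$. This determines $\alpha_{k+h}$, as the first element of $E_{k+4h}$ in that tree.
\item At a switch which is not free, we record the rank of $\phi_{k+3h}(v_{k+h})$ in $R_k(\alpha_{k-4h})$.
\item At the other steps, $\alpha_{k+h}=\phi_{k+4h}(\alpha_k)$ and we record nothing.
\end{itemize}
Conversely, a fixed code defines, as long as it makes sense, a sequence $(\alpha_k)$ such that $\alpha_k$ is $\F_{k+3h}$-measurable.

Among the switches which are not free, select \emph{leaders} greedily from the left, at mutual distances at least $4h$. Each of these switches is a leader or one of the three steps following a leader. The number of codes with $J$ free steps and $m$ leaders is thus at most $(LN)^J\binom Lm(\theta'+1)^{4m}$.

Fix such a code. For a leader $k$, both $\alpha_{k-4h}$ and the events attached to the earlier leaders are $\F_{k-h}$-measurable. By \eqref{eq:G}, all the events $G_k(\alpha_{k-4h})$ attached to the leaders occur with probability at most $(C\theta'\eps)^m$. So the probability that some path has $J$ free steps and $m$ leaders is at most
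\[(LN)^J\Big(\frac{C\theta^{10}\eps L}{m}\Big)^m.\]
This is at most $\e^{-m}$ when $m\ge\Theta(J+\eps L)$. Summing over $J$ and $m$, we find that outside a negligible event every path has $m\le\Theta(J+\eps L)+b^4$. The number of switches is at most $J+4m$, and the claim follows.
\end{proof}

\subsection{Following a leftmost geodesic}

Let $w\le W$ be powers of two in $[\Lambda b^{-A},\Lambda]$. A multiple $t$ of $w$ in $[8W,D]$ is \emph{tracked} by $\pi$ if
\[d\big(v_t,\phi_t(v_{\kappa(t)})\big)\le18w.\]
The \emph{$i$-th stage} of $\pi$ is its part between $v_{iW}$ and $v_{(i+1)W}$; the last stage ends at $x$.

\begin{cor}\label{cor:track}
Let $\eps\in[b^{-A},\eps_0]$ be a power of two. Outside a negligible event, if $D\le\Lambda$, then the following holds for every path $\pi$ from $y$ to $x$ and every set $\B$ of integers. If $\pi$ makes $U$ backward steps during the stages $i\notin\B$, then
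\[w\cdot\#\{\text{untracked levels}\}\le\Theta\big(U/\eps+\eps\Lambda+W\#\B\big)+Wb^6.\]
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:switch} to each of the $O(\log b)$ powers of two $h\in[w,W]$. The number $I$ of irregular steps at scale $h$ satisfies $hI\le6U/\eps+8W\#\B+5h$.

Suppose that for each such $h$ there is no switch at scale $h$ in $[t-18h,t]$. Set $k_h=h(\lfloor t/h\rfloor-8)$. For $w\le h<W$, one goes from $k_{2h}$ to $k_h$ by steps of size $h$, which lie in $[t-18h,t-9h]$. None of them is a switch, so $\phi_t(v_{k_{2h}})=\phi_t(v_{k_h})$. Therefore $\phi_t(v_{\kappa(t)})=\phi_t(v_{t-8w})$. If moreover $\pi$ makes at most $w$ backward steps between $v_{t-8w}$ and $v_t$, then $t$ is tracked.

A switch at scale $h$ affects at most $19h/w$ values of $t$, and the last condition fails for at most $C(U+W\#\B)/w$ values. It remains to sum over $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
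Take $\Lambda=\ell$ and $\B=\varnothing$, so that $U\le\eta\ell/2$. If $\sqrt\eta>\eps_0/2$, the claim is trivial for $C$ large. Otherwise, apply Corollary \ref{cor:track} with $\eps$ the least power of two larger than $\max(\sqrt\eta,b^{-A})$, and note that $b^{-A}\le W/\ell$. By \eqref{eq:reroot}, with probability tending to $1$, the map $Q_n$ contains none of the exceptional events with $\ell\ge n^{1/10}$.
\end{proof}

\section{Renormalisation}\label{sec:RG}

\subsection{The induction}

Apply Corollary \ref{cor:track} with $A=50$ and let $C_*$ be the exponent of $\Theta$ there. Set $p_0=2C_*+2$ and $p=p_0+2$. Let $s_0$ be a large power of two. Define inductively
\[b_j=\log s_j,\qquad \eta_j=(\log b_j)^{-p_0},\qquad s_{j+1}=s_jM_j^5,\]
where $M_j$ is the power of two in $[b_j^{10},2b_j^{10})$. We first take $s_0$ large and then $\delta$ small. The notation $o(\cdot)$ refers to $s_j\to\infty$, uniformly over all sequences $(F_k)$ satisfying \eqref{eq:H}. In particular,
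\begin{equation}\label{eq:new}
\sum_{k:\,s_j<2^k\le s_{j+1}}|F_k|\le C(\log b_j)^{1-p}=o(\eta_j).
\end{equation}

Let $d^*_j(u,v)$ be the least $\omega_{s_j}$-length of a path from $u$ to $v$ inside $B(u,10s_j)$. Given a number $a_j>0$, call the pair $(u,v)$ \emph{$j$-bad} if
\[d(u,v)\le2s_j\qquad\text{and}\qquad|d_j^*(u,v)-a_jd(u,v)|>\eta_ja_js_j.\]
Call $u$ \emph{$j$-faulty} if $(u,v)$ is $j$-bad for some $v$. This depends only on the marked ball $B(u,12s_j)$.

\begin{prop}\label{prop:RG}
There exist deterministic numbers $a_j$, with $a_0=1$ and $|a_{j+1}/a_j-1|\le3\eta_j$, such that for every $j\ge0$,
\begin{equation}\label{eq:Pj}
\P\big((y,x)\text{ is $j$-bad in }Q(T)\big)\le\exp(-b_j^2).
\end{equation}
\end{prop}

If $\delta$ is small enough, there is no $0$-bad pair. We assume from now on that $a_0,\dots,a_j$ have been defined and that \eqref{eq:Pj} holds up to rank $j$. We drop the index $j$ from $s,b,\eta,M,a$ and from the words bad and faulty. Unless stated otherwise, \emph{cost} means $\omega_s$-length. Set
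\[w=sM,\qquad h=sM^2,\qquad W=sM^4,\qquad \Lambda=2sM^5,\qquad z=W^2\lceil b\rceil^4.\]
Since $b\sim\log\Lambda$, the word negligible keeps its meaning. By \eqref{eq:few}, when $D<\Lambda$ we may assume that $\#E_k\le\Lambda^3$ for all $k$.

To \emph{chop} a path is to cut it at its first vertex at distance $s$ from its starting point, and to repeat this operation with the remaining part. A complete piece which starts at a non-faulty vertex costs at least $(1-\eta)as$.

\begin{lem}\label{lem:chain}
Let $r=d(u,v)$. A path from $u$ to $v$ without faulty vertices costs at least $ar-\eta a(r+s)$. If a geodesic from $u$ to $v$ has no faulty vertex, then some path from $u$ to $v$, which stays within distance $10s$ of it, costs at most $ar+\eta a(r+s)$.
\end{lem}

\begin{proof}
Chop the path, or the geodesic, and use that the endpoints of each piece do not form a bad pair.
\end{proof}

\subsection{Faulty vertices are sparse}

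\begin{lem}\label{lem:local}
Let $H\in[h,W]$ be a power of two, and suppose that two distinct trees $T',T''$ of level $k$ are $H$-barriers. Let $v$ be a vertex of $T^{k+5H}$, of level at least $k+H$, which lies in a tree strictly between $T'$ and $T''$ in the cyclic order. Then the marked ball $B(v,\eps_0H)$ is determined by the list of the marked trees from $T'$ to $T''$.
\end{lem}

\begin{proof}
A path from $v$ of length at most $\eps_0H$ has its levels in $[k+H/2,k+6H]$. Let $\Sigma$ be the set of the elements of $E_{k+8H}$ in $T'$ and $T''$. By Lemma \ref{lem:geo}(iii), the path avoids $\Sigma^\uparrow$. We conclude by Lemma \ref{lem:geo}(ii).
\end{proof}

A list of $z$ independent trees contains two $H$-barriers outside a negligible event. Call a level $k\le D$ \emph{thin} if $\#E_k<3z$.

\begin{lem}\label{lem:rare}
Let $H\in[h,W]$ be a power of two. On the event $3z\le\#E_k\le\Lambda^3$, the probability given $\F_k$ that $T^{k+5H}$ has a faulty vertex of level at least $k+H$ is at most $s^{-10}$.
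\end{lem}

\begin{proof}
Fix a tree of level $k$. Consider the event that it contains such a vertex, and that there are $H$-barriers both among the $z$ preceding trees and among the $z$ following trees. By Lemma \ref{lem:local}, the probability $\rho$ of this event given $\F_k$ depends neither on $k$ nor on $\F_k$, as long as $\#E_k\ge3z$.

Take $k_1=\lceil10\sqrt z\rceil$. We have $q(2k_1)\le\P(\#E_{k_1}\ge3z)+3zq(k_1)^2$, so $\P(\#E_{k_1}\ge3z)\ge c/z$. Hence, by \eqref{eq:reroot} with $N=\exp(b^2/5)$ and \eqref{eq:Pj},
\[c\rho/z\le\P(Q(T)\text{ has a bad pair})\le C\exp(-b^2/10).\]
A union bound over the trees of level $k$ concludes the proof.
\end{proof}

The \emph{block} $i$ is the interval of levels $[iW,(i+1)W)$, for $0\le iW\le D$. It is \emph{spoilt} in each of the following cases:
\begin{itemize}
\item $i\le8$ or $(i+3)W>D$;
\item some level in $[(i-3)W,(i+1)W]$ is thin;
\item $T^{(i+2)W}$ has a faulty vertex of level at least $(i-2)W$.
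\end{itemize}
The tree is \emph{$j$-crowded} if $D<\Lambda$ and more than $b^7$ blocks are spoilt.

\begin{lem}\label{lem:crowd}
The event that $T$ is $j$-crowded is negligible.
\end{lem}

\begin{proof}
Let $r=\lceil4\sqrt z\rceil$. If the level $k$ is thin, then $\P(D\ge k+r\mid\F_k)\le3zq(r)\le1/2$. So, outside a negligible event, the thin levels are covered by $b^4+1$ intervals of length $r$, and they spoil $O(b^6)$ blocks.

For the other blocks, apply Lemma \ref{lem:rare} with $H=W$ and $k=(i-3)W$. The event there is determined by $\F_{k+6W}$. Consider separately the residue classes of $i$ modulo $6$. We see that, outside a negligible event, at most $6b^4$ further blocks contain faulty vertices in the above sense.
\end{proof}

To cross the spoilt blocks, we need a rough upper bound which holds everywhere.

\begin{lem}\label{lem:rough}
With probability at least $1-C\exp(-b^3/2)$, all vertices $u,v$ of $Q(T)$ with $d(u,v)\le2s$ satisfy $d_j^*(u,v)\le5as$.
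\end{lem}

\begin{proof}
For $i\le j$, let $R_i$ be the maximum of $d_i^*(u,v)/(a_is_i)$ over the pairs with $d(u,v)\le2s_i$. Deterministically, $R_0\le3$. Also $R_i\le s_i^{1/100}$, because $\delta$ is small and $a_i\ge\prod_{l<i}(1-3\eta_l)$.

Suppose that $Q(T)$ contains no $i$-crowded tree, where $i<j$. Let $d(u,v)\le2s_{i+1}$ and re-root the map so that $(u,v)$ becomes $(y,x)$. Cut the leftmost geodesic from $y$ into pieces of length $s_i$. The endpoints of a piece in an unspoilt block do not form an $i$-bad pair, and we bound the other pieces using $R_i$. Together with \eqref{eq:new}, this gives
\[R_{i+1}\le3+2b_i^7M_i^{-1}R_i\le3+(s_i/s_{i+1})^{1/26}R_i.\]
Let $i_0$ be the largest $i$ with $s_i\le\sqrt s$, or $0$ if there is none. If the last inequality holds for all $i_0\le i<j$, then $R_j\le5$.

For these $i$ we have $b_i\ge b/3$. Lemma \ref{lem:crowd} at rank $i$ and \eqref{eq:reroot} with $N=\exp(b^3)$ give the claimed probability.
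\end{proof}

\subsection{Averaging along leftmost geodesics}

Fix a block $i\ge9$ and $u\in E_{(i-8)W}$, and write $\gamma(t)=\phi_t(u)$. Let $H$ be the power of two $4h/\eps_0$. For $t$ in the block, let $Y_t(u)$ be the minimum of $2ah$ and of the least cost of a path from $\gamma(t)$ to $\gamma(t+h)$ inside $B(\gamma(t),3h)$. We set $Y_t(u)=0$ if $D<t+H$. This variable is $\F_{t+H}$-measurable. By Lemma \ref{lem:chain},
\begin{equation}\label{eq:Y}
|Y_t(u)-ah|\le2\eta ah\qquad\text{if $D\ge t+H$ and $B(\gamma(t),4h)$ has no faulty vertex.}
\end{equation}
This applies in particular when the block is unspoilt.

\begin{lem}\label{lem:LLN}
There is a deterministic $a'$ with $|a'/a-1|\le3\eta$ such that the following holds outside a negligible event, if $D<\Lambda$. For every unspoilt block $i$, every $u\in E_{(i-8)W}$ and every residue class modulo $h$,
\[\sum_tY_t(u)=a'W+O(aW/\sqrt M),\]
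where the sum runs over the $t$ in this class such that $t$ and $t+h$ lie in the block.
\end{lem}

\begin{proof}
Let $k=t-2H$ and condition on $\F_k$, with $\#E_k\ge3z$. The vertex $\gamma(t)$ lies in the first $2H$-deep tree of level $k$ met from $\gamma(k)$. Outside a negligible event, there is an $H$-barrier among the $z$ trees which precede $\gamma(k)$, and there are two among the $z$ trees which follow. By Lemma \ref{lem:local}, $Y_t(u)$ is then a fixed function of the $2z+1$ trees centred at $\gamma(k)$.

Define $a'h$ as the value of $\E[Y_t(u)\mid\F_k]$ when $\#E_k=3z$. Whenever $\#E_k\ge3z$, this conditional expectation differs from $a'h$ by at most $2ah\exp(-cb^4)$. Lemma \ref{lem:rare} and \eqref{eq:Y} give $|a'/a-1|\le3\eta$.

The sum has $M^2+O(1)$ terms, which lie in $[0,2ah]$. Split it into $3H/h=O(1)$ sums over levels which are $3H$ apart. By Azuma's inequality,
\[\Big|\sum_t\big(Y_t(u)-\E[Y_t(u)\mid\F_{t-2H}]\big)\Big|\le b^2Mah=aWb^2/M\]
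outside a negligible event. We take a union bound over the block, the residue class and the rank of $u$, which is at most $\Lambda^3$. In an unspoilt block, none of the levels $t-2H$ is thin, and the claim follows.
\end{proof}

\subsection{The contraction}

\begin{proof}[Proof of Proposition \ref{prop:RG}]
Set $a_{j+1}=a'$. Assume that $\ell=d(y,x)\le\Lambda$. Assume also that $T$ is not $j$-crowded, and that the conclusions of Lemmas \ref{lem:rough} and \ref{lem:LLN} hold, as well as that of Corollary \ref{cor:track} with $\eps$ the power of two in $[\sqrt\eta,2\sqrt\eta)$. The excluded events have total probability at most $\exp(-b_{j+1}^2)$.

We show that the least cost of a path from $y$ to $x$, with or without the constraint of staying in $B(y,10s_{j+1})$, is $a'\ell+o(\eta a\Lambda)$. By \eqref{eq:new}, and since $\eta_{j+1}\sim\eta$, this implies that $(y,x)$ is not $(j+1)$-bad. We shall use that the spoilt blocks cover at most $b^7W=o(\eta\Lambda)$ levels.

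\emph{Upper bound.} Follow the leftmost geodesic from $y$. In an unspoilt block, use the paths which realise the variables $Y_t$ for $t$ a multiple of $h$. By \eqref{eq:Y} the truncation at $2ah$ is not active, so Lemma \ref{lem:LLN} applies. For the last $h$ levels of these blocks and for the spoilt blocks, use Lemma \ref{lem:rough}. We obtain a path inside $B(y,10s_{j+1})$ with cost at most $a'\ell+o(\eta a\Lambda)$.

\emph{Lower bound.} Let $\pi_0$ be any path from $y$ to $x$. We may assume that it costs at most $(1+4\eta)a\ell$. Chop $\pi_0$ and replace each piece by a geodesic with the same endpoints. Call the resulting path $\pi$; the vertices $v_t$ and the stages refer to $\pi$. The \emph{cost of a portion} of $\pi$ is the total cost of the pieces of $\pi_0$ whose replacements are contained in this portion.

Let $U_i$ be the number of backward steps in the $i$-th stage. Call an unspoilt block \emph{light} if $U_i\le W$ and \emph{heavy} otherwise. By Lemma \ref{lem:geo}(i), the $i$-th stage lies in $T^{(i+1)W}$.

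If the block is light, the stage has all its levels at least $(i-1)W$, so it has no faulty vertex. It then costs at least $(1-\eta)a(W+2U_i-2s)$.

If the block is heavy, the stage has at least $2W$ steps at levels at least $(i-1)W$, namely its first $W$ backward steps and one forward step for each level of the block. The pieces which contain these steps start at non-faulty vertices, except possibly one which starts before the stage. So the stage costs at least $(1-\eta)a(2W-2s)$, which exceeds $a'W$.

Summing these bounds and comparing with $(1+4\eta)a\ell$, we get
\[\sum_{i\text{ light}}U_i+W\#\{\text{heavy blocks}\}\le C\eta\Lambda.\]
Apply Corollary \ref{cor:track} with $\B$ the set of all stages which are not those of light blocks. By the choice of $p_0$,
\[w\cdot\#\{\text{untracked levels}\}\le C\Theta\sqrt\eta\,\Lambda+CWb^6=o(\Lambda).\]

Fix a light block $i$ and set $u=v_{(i-8)W}$ and $\gamma(t)=\phi_t(u)$. Consider the multiples $t$ of $w$ such that $t$ and $t+h$ lie in the block. Let $C_t$ be the cost of the portion of $\pi$ between $v_t$ and $v_{t+h}$. Call $t$ \emph{exceptional} if $t$ or $t+h$ is untracked, or if this portion has more than $h/4$ backward steps. Over all light blocks, there are $o(\Lambda/w)$ exceptional values. For every $t$, by \eqref{eq:Y},
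\[C_t\ge(1-\eta)a(h-2s)\ge Y_t(u)-4\eta ah.\]

Suppose now that $t$ is not exceptional. The pieces counted in $C_t$ form a subpath of $\pi_0$ inside $B(\gamma(t),2h)$. Its endpoints are within distance $19w$ of $\gamma(t)$ and $\gamma(t+h)$ respectively. By Lemma \ref{lem:chain}, we can join them to these two vertices at cost $O(aw)$, without leaving $B(\gamma(t),3h)$. Therefore
\[C_t\ge Y_t(u)-O(aw).\]

Each piece is counted in at most $h/w$ of the costs $C_t$. Averaging Lemma \ref{lem:LLN} over the $h/w$ residue classes of multiples of $w$, we see that the $i$-th stage costs at least
\[\frac wh\sum_tC_t\ge a'W-O(aW/\sqrt M)-4\eta aw\,\#\{t\text{ exceptional in the block}\}.\]
Summing over the light and heavy blocks, we conclude that $\pi_0$ costs at least $a'\ell-o(\eta a\Lambda)$.
\end{proof}

\section{Convergence of the weighted maps}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
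Let $j$ be the largest index with $s_j\le n^{1/4}$, and set $A_n=a_j$. Since $\eta_i\to0$ and $j\le\log n$, we have $A_n=n^{o(1)}$. Also $b_j\sim\frac14\log n$. By \eqref{eq:reroot} and Proposition \ref{prop:RG}, with probability tending to $1$, the map $Q_n$ has no $j$-bad pair. On this event, Lemma \ref{lem:chain} gives
\[|d_{s_j}(u,v)-a_jd(u,v)|\le\eta_ja_j\big(d(u,v)+n^{1/4}\big)\qquad\text{for all }u,v.\]
By \eqref{eq:new}, the ratio $d_{n^{1/4}}/d_{s_j}$ is $1+o(\eta_j)$ uniformly. The diameter of $Q_n$ divided by $n^{1/4}$ is tight by \eqref{eq:BM}, and $\eta_j\to0$. This proves the first claim, and the second follows from \eqref{eq:BM}. All the estimates are uniform over the sequences satisfying \eqref{eq:H}, so these may depend on $n$.
\end{proof}

\appendix

\section{The probability of a leak}\label{app:leak}

Both appendices use the \emph{planted} tree $T^+$. It is obtained by adding to $T$ a new root $y^+$ of level $0$, whose only child is $y$. Every edge of $Q(T)$ is an edge of $Q(T^+)$, and $d(y^+,y)\le2$. Since $y^+$ has a single corner, it has a single edge leading closer to $x$. So the triple $(Q(T^+),y^+,x)$ determines $T$. The probability of $T$ is $6\cdot12^{-|T^+|}$.

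For a vertex $v$, let $\chi(v)=\frac12(d(y,v)-\lambda(v))$. This is the least number of backward steps of a path from $y$ to $v$.

\begin{lem}\label{lem:three}
For $S,r\ge1$, the expected number of vertices $v$ of $T$ with $\chi(v)\le S$ and $\lambda(v)\ge r$ is at most $CS^3/r$.
\end{lem}

\begin{proof}
We use the formula of Bouttier \& Guitter \cite[Section 2.1]{BG} at the critical weight. Give each quadrangulation with $n$ faces the weight $12^{-n}$. Consider those with three distinct marked vertices whose pairwise distances are $s'+t'$, $t'+u'$ and $u'+s'$, for some $s'\le s$, $t'\le t$ and $u'\le u$. Their total weight is $\Phi(s,t,u)-1$, where
\[\Phi(s,t,u)=\frac{3\,\big((s+1)(t+1)(u+1)(s+t+u+3)\big)^2}{(s+t+1)(s+t+3)(t+u+1)(t+u+3)(u+s+1)(u+s+3)}.\]
Apply this to the three vertices $v,y^+,x$ of $Q(T^+)$, to which correspond $s',t',u'$ in this order. Then $s'\le\chi(v)+1$ and $t'=\lambda(v)+s'\ge r$. So the expectation is at most
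\[6\big(\Phi(S+1,\infty,\infty)-\Phi(S+1,r-1,\infty)\big).\]
Since $\Phi(s,t,\infty)=3(s+1)^2(t+1)^2/((s+t+1)(s+t+3))$, this is at most $CS^3/r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:leak}]
\emph{Removing a subtree.} Let $T\setminus v$ be the tree $T$ without the strict descendants of $v$. Let $\chi^\circ(v)$ be the value of $\chi(v)$ computed in $Q(T\setminus v)$. We claim that $\chi^\circ(v)\le\chi(v)$.

Consider the chain of successors of $v$ in $Q(T\setminus v)$. Send each strict descendant $v'$ of $v$ to the point of this chain of level $\max(\lambda(v),\lambda(v'))$, or to its end if it is too short. Send $x$ to the end of the chain, and fix the other vertices. As in Lemma \ref{lem:geo}(iii), every edge is contracted or sent to an edge. This proves the claim.

Call $v$ \emph{cheap} if $h/2\le\lambda(v)\le ih$ and $\chi^\circ(v)\le X$. This depends only on $(T\setminus v,v)$. If $T$ is leaky, then some cheap vertex has a descendant of level $(i+2)h$. Hence there is a cheap vertex $v$ without cheap strict ancestors such that $T_v$ is $2h$-deep.

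\emph{Spinal decomposition.} Let $S_m$ be the tree made of a spine $z_0,\dots,z_m$, with i.i.d.\ uniform level increments, and of two independent copies of $T$ grafted at each of $z_0,\dots,z_{m-1}$, one on each side. We construct these trees as an increasing sequence. The many-to-one formula for the geometric Galton--Watson tree reads
\[\E\sum_{v\in T}f(T\setminus v,v)g(T_v)=\sum_{m\ge0}\E[f(S_m,z_m)]\,\E[g(T)].\]
Let $\tau$ be the first $m$ such that $z_m$ is cheap in $S_m$. Then
\begin{equation}\label{eq:tau}
\P(T\text{ is leaky})\le q(2h)\,\P(\tau<\infty).
\end{equation}

\emph{A cheap vertex is followed by many almost cheap ones.} Condition on $S_\tau$, with $\tau<\infty$. With probability at least $c$, all the vertices of $S_{\tau+X^2}\setminus S_\tau$ have their level within $X$ of $\lambda(z_\tau)$. Indeed, the spine is a random walk with $X^2$ steps, and by \eqref{eq:q} each of the $2X^2$ grafted trees deviates by more than $\lceil X/2\rceil$ with probability at most $\min(1/3,C/X^2)$.

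Work on this event and let $\tau\le m\le\tau+X^2$. Call \emph{new} the vertex $z_\tau$ and its descendants in $S_m$. The chains of successors of any two new corners merge within $2X+1$ steps. So new vertices are at mutual distances at most $4X+2$ in $Q(S_m)$.

Take a geodesic from $y$ to $z_\tau$ in $Q(S_\tau)$, and follow it until the first edge which is not an edge of $Q(S_m)$. An edge disappears only when the corner from which it is drawn acquires a new vertex as its successor. This corner is then adjacent to a new vertex. Its former successor, if it is a vertex of the tree, is within $X$ steps on the chain of successors of the last corner of $z_\tau$. The edges leading to $x$ disappear either all together or not at all, so we cannot stop at $x$. In all cases, we stop within distance $X+1$ of a new vertex.

It follows that $d(y,z_m)$ in $Q(S_m)$ exceeds $d(y,z_\tau)$ in $Q(S_\tau)$ by at most $5X+3$. Thus $\chi(z_m)\le6X$ in $Q(S_m)$, and $\lambda(z_m)\ge h/4$.

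Apply the many-to-one formula with $g$ the indicator of the one-vertex tree, which has probability $1/2$. Together with Lemma \ref{lem:three}, this yields
\[cX^2\,\P(\tau<\infty)\le2\,\E\,\#\{v\in T:\chi(v)\le6X,\ \lambda(v)\ge h/4\}\le CX^3/h.\]
We conclude by \eqref{eq:tau}.
\end{proof}

\section{On the geodesics leaving a ball}\label{app:ball}

We recall Miermont's bijection \cite{Mi09} in the case of two sources; see also \cite[Section 3.1]{BG}. Let $Q$ be a quadrangulation with $n$ faces, let $y,x$ be two vertices, and let $0<t<d(y,x)$ be an integer. Label the vertices by
\[l(v)=\min\big(d(v,y)-t,\ d(v,x)-d(y,x)+t\big).\]
The bijection produces a planar map on the vertices other than $x$ and $y$. It has $n$ edges and two faces, one containing $y$ and the other containing $x$, and the labels vary by at most one along its edges. The label $l$ equals the first term of the minimum at the vertices incident to the face of $y$, and the second term at those incident to the face of $x$. One recovers $(Q,y,x)$ by linking each corner to the next corner of the same face with a smaller label, or to the source of this face if there is none.

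The map consists of a cycle with a tree grafted on each side of each of its vertices. On the cycle the two terms are equal, so $l\ge0$ there. The value $0$ is attained where a geodesic from $y$ to $x$ crosses the cycle. The least label in the face of $y$ is $1-t$.

\begin{proof}[Proof of Lemma \ref{lem:ball}]
Suppose that $D\ge8h$. Apply the bijection to $(Q(T^+),y^+,x)$, with each of the $h/2$ integers $t\in(13h/2,7h]$. Distinct pairs $(T,t)$ give distinct labelled maps. Let $N_x$ be the number of trees, grafted on the side of $x$, which contain a label at most $-h$. We claim that
\begin{equation}\label{eq:KN}
K(T)\le N_x.
\end{equation}

Let $v\in E_{6h}$ with $d(y,v)\le13h/2$. Then $d(v,y^+)-t\le7h-t<t-6h$, so $v$ is not incident to the face of $x$. The leftmost geodesic from $v$ must therefore visit the cycle. Its last visit is at a level at most $t$, and afterwards it stays in the face of $x$, where $l=t-\lambda$.

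In both constructions, with the same orientation conventions, a chain of successors obeys the same local rule: turn around the current vertex in a fixed direction from the incoming edge, and take the first edge which decreases the label. At a vertex of the face of $x$ which is not on the cycle, the edges which decrease $l$ are those which lead closer to $x$. So, after its last visit to the cycle, the geodesic is the chain of successors of a corner of the cycle in the face of $x$.

Hence $\phi_{8h}(v)$ is the first vertex with label $t-8h\le-h$ in one of the trees on the side of $x$. This proves \eqref{eq:KN}.

Root the cycle at a vertex of label $0$. Let $k$ be its length and let $l_1,\dots,l_k\ge0$ be its labels. The weight $12^{-n}$ of the map equals $3^{-k}$ times the probabilities of the $2k$ grafted trees under the law of $T$. The number of possible sequences $(l_i)$ is at most $C3^kk^{-3/2}$. Given such a sequence, set
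\[\mu=\sum_{i=1}^kq(l_i+h)\le2k/h^2.\]

On the side of $y^+$, some tree reaches the label $-h$ and none reaches $-7h$. Since $q(l+7h)\ge q(l+h)/49$, this has probability at most $\min(\mu,\e^{-\mu/49})$. Independently, $N_x\ge m$ has probability at most $\min(1,\mu^m/m!)$. Distinguishing the cases $\mu\le1$, $1<\mu\le m/6$ and $\mu>\max(1,m/6)$, we see that the product of these two bounds is at most $C\e^{-cm}\min(1,\mu^2)$. Therefore
\[\frac h2\,\P(D\ge8h,\ K(T)\ge m)\le C\e^{-cm}\sum_{k\ge1}k^{-3/2}\min\big(1,k^2/h^4\big)\le C\e^{-cm}h^{-1},\]
which is the claim.
\end{proof}

\end{document}
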